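\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Disc}{\textsc{Discrete-G-Min-Disc-Code}}
\newcommand{\Cont}{\textsc{Continuous-G-Min-Disc-Code}}
\newcommand{\ID}{\textsc{Min-ID-Code}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pb}[3]{\par\smallskip\noindent\fbox{\begin{minipage}{.96\textwidth}
Problem: #1\\ \textbf{Input:} #2\\ \textbf{Output:} #3\end{minipage}}\par\medskip}

\title{Discriminating and Identifying Codes in Geometric Setups:\\
Unit Intervals Are in P, and Better Bounds for Unit Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A discriminating code for a set $P$ of $n$ points is a family of geometric objects in which the points of $P$ belong to nonempty and pairwise distinct subfamilies. We seek a smallest code, with objects either taken from a given set (the \emph{discrete version}) or placed freely (the \emph{continuous version}).

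In dimension one, we solve both versions for unit intervals exactly, by a deterministic algorithm with running time $O(n^6)$. Dey, Foucaud, Nandy and Sen gave a PTAS and left the complexity open, and Das and Sarkar recently found a randomized polynomial-time algorithm. Our algorithm only needs that no interval lies in the interior of another.

In dimension two, for axis-parallel unit squares, we improve the best approximation factor from $16$ to $12+\eps$ in the continuous version, and from $48$ to $24.2$ in the discrete version. We also reduce rectangle stabbing to both versions. By a recent hardness theorem for that problem, neither version has an approximation factor below $2$ unless $\mathrm P=\mathrm{NP}$.

Finally, we deduce that a minimum identifying code of a unit interval graph can be found in deterministic polynomial time, which settles a question open since 2012.
\end{abstract}

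\section{Introduction}

Let $P$ be a set of $n$ points in $\mathbb R^d$. An object \emph{covers} the points that it contains, and it \emph{separates} two points if it contains exactly one of them. A set of objects is a \emph{discriminating code} for $P$, or simply a \emph{code}, if its members cover every point and separate every two points. If the objects are the ranges of sensors, a code lets one locate an event from the list of sensors that report it~\cite{BDNS}. There are two versions of the optimization problem \textsc{G-Min-Disc-Code}.

\Pb{\Disc}{A point set $P$ and a finite set $S$ of objects.}{A smallest code for $P$ that is a subset of $S$.}

\Pb{\Cont}{A point set $P$.}{A smallest code for $P$ made of arbitrarily placed objects of a fixed type.}

All objects are closed, all coordinates are rational, and $\OPT$ denotes the optimum. We assume that a code exists, which is checked by testing $S$ itself. As a unit interval slides along the line, the set of points that it covers changes $O(n)$ times. Hence $O(n)$ unit intervals, or $O(n^2)$ axis-parallel unit squares, realize all the subsets of $P$ that such an object can cut out. For these objects, the continuous version is therefore a special case of the discrete one.

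The corresponding problem on graphs goes back to~\cite{KCL}. Here $N[v]$ is the closed neighbourhood of $v$.

\Pb{\ID}{A graph $G$.}{A smallest set $C$ of vertices such that the sets $N[v]\cap C$ are nonempty and pairwise distinct.}

This problem is NP-complete on interval graphs~\cite{FMNPV}. For unit interval graphs, Foucaud~\cite{F} gave a PTAS in 2012. The question of its exact complexity was raised there, and again in~\cite{FMNPV,GP,DFNS}.

\medskip\noindent\textbf{Further related work.}
The discrete version comes from~\cite{BDNS} and the continuous one from~\cite{GP}. Dey, Foucaud, Nandy and Sen~\cite{DFNS} proved that the discrete version is NP-complete for arbitrary intervals, and gave a $2$-approximation for it. For unit intervals, they gave a PTAS for both versions and asked whether these are polynomial-time solvable. For unit squares, they proved NP-completeness and computed codes of size $16\cdot\OPT+1$ (continuous) and $64\cdot\OPT+1$ (discrete).

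The closest work is that of Das and Sarkar~\cite{DS}. Using polynomial identity testing, they solve the unit interval problems by a randomized algorithm with $O(n^7)$ field operations. This places the problems in RP and leaves derandomization open. They also show that the problem for arbitrary intervals is equivalent to cycle augmentation, and hence is APX-hard and $1.29$-approximable. For the discrete version with unit squares, they prove APX-hardness and the bound $48\cdot\OPT+1$.

\medskip\noindent\textbf{Our results.}
Our main result is that both versions for unit intervals, and \ID{} for unit interval graphs, are solvable in deterministic polynomial time. The algorithm is combinatorial. Without the requirement that all points be covered, the problem would be an edge cover problem. We cut the line at the points that an optimal code covers exactly once. Between two such points, an exchange argument shows that the vertex degrees can be copied from \emph{any} minimum edge cover. Once the degrees are fixed, what remains is an instance of 2-SAT.

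For unit squares we improve both the algorithms and the lower bounds, although a gap remains between them. Table~\ref{tab} lists the results. All our algorithms are deterministic.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
\textsc{Setting} & \textsc{Previous best} & \textsc{This paper}\\\hline
Unit intervals, both versions & PTAS~\cite{DFNS}, RP~\cite{DS} & in P (Thm.~\ref{thm:main}, Cor.~\ref{cor:cont})\\
Unit interval graphs & PTAS~\cite{F}, RP~\cite{DS} & in P (Thm.~\ref{thm:uig})\\\hline
Unit squares, continuous & $16\cdot\OPT+1$~\cite{DFNS} & $(12+\eps)\cdot\OPT$ (Thm.~\ref{thm:12})\\
 & NP-hard~\cite{DFNS} & no factor below $2$ (Thm.~\ref{thm:hard})\\\hline
Unit squares, discrete & $48\cdot\OPT+1$~\cite{DS} & $24.2\cdot\OPT$ (Thm.~\ref{thm:24})\\
 & APX-hard~\cite{DS} & no factor below $2$ (Thm.~\ref{thm:hard})
\end{tabular}
\caption{Summary of the results. The factor-$2$ lower bounds use a theorem from~\cite{EGR}.}
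\label{tab}
\end{table}

\noindent\textbf{Structure of the paper.}
Section~\ref{sec:1D} treats intervals and Section~\ref{sec:2D} treats squares. Section~\ref{sec:ID} gives the consequences for identifying codes, and Section~\ref{sec:end} lists what remains open.

\section{The \textsc{G-Min-Disc-Code} problem for unit intervals}\label{sec:1D}

Let the points be $p_1<\dots<p_n$. They divide the line into \emph{gaps} $0,1,\dots,n$, where gap $v$ lies between $p_v$ and $p_{v+1}$. We discard the intervals that cover no point, and keep only one among intervals that cover the same points. As in~\cite{DFNS,DS}, we regard an interval that covers exactly $p_{a+1},\dots,p_b$ as an edge $(a,b)$ of a graph whose vertices are the gaps. Thus $(a,b)$ covers $p_i$ if and only if $a<i\le b$. Let $E$ be the set of these edges. A set of edges \emph{touches} a vertex if one of its edges is incident with it.

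\begin{definition}
The instance is \emph{proper} if there are no two edges $(a,b),(a',b')\in E$ with $a<a'$ and $b'<b$.
\end{definition}

For two such edges, the second interval would lie in the interior of the first. So every instance with intervals of equal length is proper. In the rest of this section the instance is proper. When the edges are sorted lexicographically, both their left ends and their right ends are nondecreasing. The sum $a+b$ then increases strictly, so $|E|\le 2n-1$.

The next lemma is known for unit intervals~\cite{F,DFNS,DS}.

\begin{lemma}\label{lem:code}
A set $F\subseteq E$ is a code if and only if it touches every vertex and covers every point.
\end{lemma}
\begin{proof}
A code touches $0$ and $n$ because it covers $p_1$ and $p_n$. It touches every other vertex $v$ because it separates $p_v$ from $p_{v+1}$.

Conversely, suppose that $F$ has both properties but does not separate $p_i$ from $p_j$, where $i<j$. Some edge $(a,b)\in F$ covers both points, so $a<i$ and $j\le b$. Take an edge of $F$ incident with vertex $i$. If $i$ were its right end, it would cover $p_i$ and not $p_j$. So it has the form $(i,b')$. It does not cover $p_i$, and hence does not cover $p_j$. Thus $a<i$ and $b'<j\le b$, which is impossible in a proper instance.
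\end{proof}

\subsection{Edge sets with prescribed degrees}

We first show that the covering condition is easy to handle once the degrees are known. The translation of two-variable integer inequalities into 2-SAT is standard; see~\cite{HMNT}.

\begin{lemma}\label{lem:2sat}
Let $E'\subseteq E$ and $Q\subseteq P$, and let $d(0),\dots,d(n)$ be integers. In time $O(n^2)$ one can find a set $X\subseteq E'$ that covers $Q$ and satisfies $\deg_X(v)=d(v)$ for all $v$, or decide that there is none.
\end{lemma}
\begin{proof}
Let $e_1,\dots,e_m$ be the edges of $E'$ in lexicographic order. Describe $X$ by the integers $y_t=|X\cap\{e_1,\dots,e_t\}|$. The sequences that arise in this way are exactly those with
\begin{equation}\label{eq:step}
y_0=0,\qquad y_{t-1}\le y_t\le y_{t-1}+1\quad(1\le t\le m).
\end{equation}
For each vertex $v$, the edges with left end at most $v$ form a prefix $e_1,\dots,e_{\alpha(v)}$. Since the instance is proper, the edges with right end at most $v$ also form a prefix $e_1,\dots,e_{\beta(v)}$. Therefore $\sum_{u\le v}\deg_X(u)=y_{\alpha(v)}+y_{\beta(v)}$. With $D(v)=\sum_{u\le v}d(u)$, the degree conditions are equivalent to
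\begin{equation}\label{eq:deg}
y_{\alpha(v)}+y_{\beta(v)}=D(v)\quad(0\le v\le n).
\end{equation}
The number of edges of $X$ that cover $p_{v+1}$ is $y_{\alpha(v)}-y_{\beta(v)}$, which equals $D(v)-2y_{\beta(v)}$ under~\eqref{eq:deg}. So the covering conditions become
\begin{equation}\label{eq:cov}
y_{\beta(v)}<\lceil D(v)/2\rceil\quad\text{whenever }p_{v+1}\in Q.
\end{equation}

Introduce Boolean variables $z_{t,k}$ meaning ``$y_t\ge k$'', for $0\le t\le m$ and $1\le k\le m$. Read $z_{t,k}$ as true for $k\le0$ and as false for $k>m$. The clauses $z_{t,k+1}\Rightarrow z_{t,k}$ ensure that these variables encode integers $y_t\in\{0,\dots,m\}$. With $k$ ranging over $0,\dots,m+1$, the three conditions are expressed as follows:
\begin{itemize}
\item \eqref{eq:step} by $\neg z_{0,1}$, \ $z_{t-1,k}\Rightarrow z_{t,k}$ \ and \ $z_{t,k+1}\Rightarrow z_{t-1,k}$;
\item \eqref{eq:deg} by $z_{\alpha(v),k}\Leftrightarrow\neg z_{\beta(v),D(v)-k+1}$;
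\item \eqref{eq:cov} by $\neg z_{\beta(v),\lceil D(v)/2\rceil}$.
\end{itemize}
This is a 2-SAT formula of size $O(n^2)$, and 2-SAT is solvable in linear time~\cite{APT}.
\end{proof}

\subsection{An exact algorithm for proper instances}

We now split the instance at the points that are covered exactly once. Dynamic programming over the thinly crossed cuts of a chain is familiar from the path TSP~\cite{TV}.

\begin{definition}
An \emph{anchor} is a pair $(i,\{e\})$ where $e\in E$ covers $p_i$, or one of the two pairs $(0,\emptyset)$ and $(n+1,\emptyset)$. For anchors $(i,A)$ and $(j,B)$ with $i<j$, define:
\begin{itemize}
\item $U=\{i,\dots,j-1\}$, and $E[U]$ as the set of edges with both ends in $U$;
\item $R$ as the set of vertices of $U$ not touched by $A\cup B$;
\item $Q$ as the set of points among $p_{i+1},\dots,p_{j-1}$ not covered by $A\cup B$.
\end{itemize}
A \emph{filling} between the two anchors is a set $X\subseteq E[U]$ that touches every vertex of $R$ and covers every point of $Q$.
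\end{definition}

Note that the edges of $E[U]$ cover only points among $p_{i+1},\dots,p_{j-1}$.

\medskip\noindent\textbf{The algorithm.}
We build an acyclic digraph $H$ on the anchors. For every two anchors $(i,A)$ and $(j,B)$ with $i<j$, we execute the following steps.
\begin{description}
\item[Step 1:] Compute a smallest set $Y\subseteq E[U]$ that touches every vertex of $R$, ignoring $Q$. If there is no such set, skip this pair.
\item[Step 2:] Use Lemma~\ref{lem:2sat} to search for a set $X\subseteq E[U]$ that covers $Q$ and has the same degree as $Y$ at every vertex.
\item[Step 3:] If $X$ is found, then it is a filling. Add to $H$ an arc from $(i,A)$ to $(j,B)$, with label $X$ and cost $|X|+|B\setminus A|$.
\end{description}
We then take a cheapest path in $H$ from $(0,\emptyset)$ to $(n+1,\emptyset)$. The output consists of the edges of its anchors together with the labels of its arcs.

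For Step 1, take a maximum matching of the subgraph induced by $R$, say of size $\nu$, and add one edge of $E[U]$ at each unmatched vertex of $R$. This uses at most $|R|-\nu$ edges, which is optimal by Gallai's argument. Indeed, let $Y'$ touch all of $R$, and let $M$ be a maximal matching among the edges of $Y'$ inside $R$. Each other edge of $Y'$ touches at most one vertex of $R$ missed by $M$. Hence $|Y'|\ge|M|+(|R|-2|M|)\ge|R|-\nu$.

\begin{lemma}\label{lem:sound}
Every path in $H$ from $(0,\emptyset)$ to $(n+1,\emptyset)$ yields a code whose size is at most the cost of the path.
\end{lemma}
\begin{proof}
The sets $U$ of the arcs of the path partition the vertices, and each vertex is touched by a label or by an anchor edge. Each point either belongs to an anchor of the path or lies strictly between two consecutive anchors, and in both cases it is covered. So we have a code by Lemma~\ref{lem:code}. Each anchor edge is paid for by the term $|B\setminus A|$ when it first appears.
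\end{proof}

Step 2 tries only one degree vector, and it may fail even though a filling exists. The key lemma says that it succeeds wherever we need it to.

\begin{lemma}\label{lem:complete}
Whichever sets $Y$ are chosen in Step 1, the digraph $H$ has a path from $(0,\emptyset)$ to $(n+1,\emptyset)$ of cost at most $\OPT$.
\end{lemma}
\begin{proof}
Call a point \emph{private} in a code if exactly one edge of the code covers it. Among the optimal codes, let $F$ have the largest number of private points. Each private point, together with the edge that covers it, gives an anchor. List these anchors from left to right, starting with $(0,\emptyset)$ and ending with $(n+1,\emptyset)$.

Let $(i,A)$ and $(j,B)$ be consecutive in this list, and put $X^*=F\cap E[U]$. Consider an edge of $F\setminus X^*$ that touches a vertex of $U$ or covers one of $p_{i+1},\dots,p_{j-1}$. It has an end outside $U$, so it covers $p_i$ or $p_j$, and therefore it belongs to $A\cup B$. It follows that $X^*$ is a filling. In particular, Step 1 produces a set $Y$ for this pair.

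An edge of $F$ that covers a private point is an anchor edge, and every other edge of $F$ lies in exactly one of the sets $X^*$. Moreover, the anchors that share an edge are consecutive in the list. Summing over the consecutive pairs, we get
\[
\sum\bigl(|X^*|+|B\setminus A|\bigr)=|F|=\OPT .
\]
It thus suffices to show, for each consecutive pair, that some filling $X$ with $|X|\le|X^*|$ has the same degrees as $Y$. Step 2 then succeeds, and the set that it finds has size $|Y|=|X|\le|X^*|$.

Among the fillings with at most $|X^*|$ edges, choose $X$ to minimize the size of the symmetric difference $X\triangle Y$.

\smallskip
\emph{Claim: every point of $Q$ is covered by at least two edges of $X$.}
By Lemma~\ref{lem:code}, the set $F'=(F\setminus X^*)\cup X$ is a code, and it is optimal because $|X|\le|X^*|$. The sets $X$ and $X^*$ cover only points among $p_{i+1},\dots,p_{j-1}$, and none of these points is private in $F$. Hence every private point of $F$ is still private in $F'$. By the choice of $F$, the code $F'$ has no further private points. So each point of $Q$ is covered at least twice by $F'$. No edge of $F\setminus X^*$ covers a point of $Q$, and the claim follows.

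\smallskip
Suppose now that $\deg_X(v)>\deg_Y(v)$ for some vertex $v$. Then $X\setminus Y$ has an edge $e$ joining $v$ to some vertex $u$. Delete $e$ from $X$. By the claim, $Q$ is still covered. If $v\in R$, then $v$ is still touched, because $\deg_X(v)-1\ge\deg_Y(v)\ge1$. If $u\in R$ and $u$ is no longer touched, add an edge of $Y$ incident with $u$. This edge was not in $X$, since the only edge of $X$ at $u$ was $e\notin Y$. We obtain a filling with at most $|X|$ edges whose symmetric difference with $Y$ is smaller. This contradicts the choice of $X$.

Hence $\deg_X(v)\le\deg_Y(v)$ for all $v$. On the other hand, $|X|\ge|Y|$ by the minimality of $Y$. As the degrees sum to twice the number of edges, they are equal at every vertex.
\end{proof}

There are $O(n^2)$ anchors, and so $O(n^4)$ pairs of anchors. Step 1 takes time $O(n^2)$, because the graph has $O(n)$ edges~\cite{MV}. Step 2 also takes time $O(n^2)$. With Lemmas~\ref{lem:sound} and~\ref{lem:complete}, we obtain the main result.

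\begin{theorem}\label{thm:main}
\Disc{} is solvable in deterministic polynomial time on proper instances in 1D, and in particular for unit intervals. After the graph on the gaps has been built, the running time is $O(n^6)$.
\end{theorem}

\begin{corollary}\label{cor:cont}
\Cont{} for unit intervals is solvable deterministically in time $O(n^6)$.
\end{corollary}

\section{The \textsc{G-Min-Disc-Code} problem for unit squares}\label{sec:2D}

In this section, \emph{square} means axis-parallel unit square, and all lines are horizontal or vertical. The coordinates of a point $a$ are $a_x$ and $a_y$.

\subsection{Hardness of approximation}

We reduce from the following problem.

\Pb{\textsc{Rectangle Stabbing}}{A finite set of closed axis-parallel rectangles.}{A smallest set of lines such that each rectangle meets one of them.}

\begin{theorem}[{\cite[Theorem 1]{EGR}}]\label{thm:EGR}
For every $\eps>0$, it is NP-hard to approximate \textsc{Rectangle Stabbing} within a factor $2-\eps$.
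\end{theorem}

This result is in a recent preprint, and it rests on the proof of the Unique Games Conjecture announced in 2026. The two reductions below are independent of it.

Say that a set of lines \emph{splits} a point set $A$ if every two points of $A$ lie strictly on opposite sides of one of the lines. Let $L(A)$ be the smallest size of such a set. This parameter was studied in~\cite{CDKW}.

\begin{lemma}\label{lem:lines}
Given an instance of \textsc{Rectangle Stabbing} with optimum $\kappa$, one can construct in polynomial time an integer $M\ge1$ and a point set $A$ with $L(A)\le M(\kappa+2)$, with the following property. Any set $\Lambda$ of lines that splits $A$ can be turned in polynomial time into a stabbing set of size at most $|\Lambda|/M+1$.
\end{lemma}
\begin{proof}
Replace all coordinates by their ranks, enlarge each rectangle by $1/4$ on every side, and remove its boundary. The problem is unchanged, since every line can be moved to a nearest integer coordinate. After scaling, we have open rectangles $R_0,\dots,R_{r-1}$ whose closures lie in $(0,1)^2$.

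Take a prime $q$ with $2r^3\le q\le4r^3$, and let $M=q^2$. Consider an $M\times M$ array of unit boxes. Its columns are indexed by the pairs $(\alpha,\beta)\in\mathbb Z_q^2$ and its rows by the pairs $(z,z')\in\mathbb Z_q^2$. The box in column $(\alpha,\beta)$ and row $(z,z')$ carries a translate of $R_g$, where
\[
g=\bigl((\alpha z+\beta)\bmod q\bigr)\bmod r.
\]
The set $A$ consists of two opposite corners of each of these translates. A line has two such corners strictly on opposite sides if and only if it meets their rectangle.

Repeat the vertical lines of an optimal stabbing set in every column, and its horizontal lines in every row. Add the lines between the columns and between the rows. These lines split $A$, so $L(A)\le M(\kappa+2)$.

Now let $\Lambda$ split $A$. For a column $u$, let $\Lambda_u$ consist of the vertical lines of $\Lambda$ inside $u$, translated back to $(0,1)^2$. Define $\Lambda_w$ for a row $w$ in the same way, using horizontal lines. Fix $g$, and call a column or row \emph{bad} if its lines miss $R_g$. No box in a bad column and a bad row carries $R_g$.

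We claim that the fraction of bad rows or the fraction of bad columns is at most $1/r$. Suppose that the former exceeds $1/r$. Then the set $Z$ of first coordinates of bad rows has more than $q/r$ elements. For a random column $(\alpha,\beta)$, the values $(\alpha z+\beta)\bmod q$ with $z\in Z$ are uniform and pairwise independent. Each is congruent to $g$ modulo $r$ with the same probability $\pi\ge1/(2r)$. By Chebyshev's inequality, the probability that none of them is congruent to $g$ is at most $1/(\pi|Z|)\le2r^2/q\le1/r$. Only such columns can be bad, which proves the claim.

So, for a random column $u$ and a random row $w$, the set $\Lambda_u\cup\Lambda_w$ misses each rectangle with probability at most $1/r$. Its expected size is at most $|\Lambda|/M$. Adding one line for each missed rectangle gives a stabbing set of expected size at most $|\Lambda|/M+1$. It remains to try all pairs $(u,w)$.
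\end{proof}

\begin{lemma}\label{lem:squares}
Given a point set $A$, one can construct in polynomial time an instance $P$ of \Cont{} for squares with $\OPT\le L(A)+2$, such that any code $C$ for $P$ yields in polynomial time at most $|C|$ lines that split $A$.
\end{lemma}
\begin{proof}
Scale and translate $A$ into the box $[0.4,0.6]\times[-0.1,0.1]$. Let $A'$ be its mirror image in the diagonal $y=x$, and let $P=A\cup A'$.

Take an optimal set of lines that splits $A$; all of them meet the box. Replace each line $x=c$ by the square $[c-1,c]^2$, and each line $y=c$ by the square $[c,c+1]^2$. These squares separate all pairs in $A$, and by symmetry all pairs in $A'$. Add the square $[0.3,1.3]\times[-0.5,0.5]$, which covers $A$ and avoids $A'$, together with its mirror image. The result is a code.

Conversely, suppose that a square separates two points. Then the line through one of its sides, moved slightly outwards, has these points strictly on opposite sides. The $x$-coordinates of $A$ and $A'$ lie in two disjoint subintervals of $[-0.1,0.6]$, which has length less than $1$. So at most one vertical side of a square is of use in this way, and it is of use for only one of $A$ and $A'$. The same holds for horizontal sides. A code $C$ thus gives a set of lines splitting $A$ and a set of lines splitting $A'$, with total size at most $2|C|$. Take the smaller set, and reflect it if necessary.
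\end{proof}

\begin{theorem}\label{thm:hard}
For every $\eps>0$, it is NP-hard to approximate \Cont{} or \Disc{} for squares within a factor $2-\eps$.
\end{theorem}
\begin{proof}
It suffices to treat the continuous version. By Lemmas~\ref{lem:lines} and~\ref{lem:squares}, a $\rho$-approximation for it gives a stabbing set of size at most
\[
\frac{\rho\,(M(\kappa+2)+2)}{M}+1\le\rho\kappa+4\rho+1.
\]
Instances in which $\kappa$ is bounded by a constant can be solved by exhaustive search. So \textsc{Rectangle Stabbing} has a $(\rho+\delta)$-approximation for every $\delta>0$, and Theorem~\ref{thm:EGR} applies.
\end{proof}

Computing $L(A)$ is APX-hard~\cite{CDKW}. Hence Lemma~\ref{lem:squares} excludes a PTAS for the continuous version, unless $\mathrm P=\mathrm{NP}$, even without Theorem~\ref{thm:EGR}.

\subsection{Approximation algorithm for the continuous version}

Translate $P$ so that no point has an integer coordinate. The squares of the integer grid are called \emph{cells}. Let $n_c$ be the number of cells that contain a point of $P$. A square meets the interiors of at most $2\times2$ cells, so $n_c\le4\cdot\OPT$.

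\begin{lemma}\label{lem:domino}
A code of size at most $12\cdot\OPT+n_c$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
We put the $n_c$ nonempty cells into the code. It remains to separate the pairs of points that share a cell, which we call \emph{close pairs}.

Fix $\sigma\in\{0,1\}$. The \emph{horizontal dominoes} are the rectangles $[c,c+2]\times[h,h+1]$ with $c,h\in\mathbb Z$ and $c\equiv\sigma\pmod 2$. The \emph{vertical dominoes} are their mirror images in the diagonal. Every cell lies in one domino of each kind. We use only squares that are contained in a domino.

We first show that, for one of the two values of $\sigma$, at most $6\cdot\OPT$ such squares separate all close pairs. Let $s$ be a square of an optimal code, with $x$-projection $[\xi,\xi+1]$. Let $D=[c,c+2]\times[h,h+1]$ be a horizontal domino whose interior meets $s$. Define $s_D=[\theta,\theta+1]\times[h,h+1]\subseteq D$ as follows.
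\begin{itemize}
\item If $c\le\xi\le c+1$, let $\theta=\xi$.
\item If $\xi<c$, let $\theta$ be slightly larger than $\xi+1$.
\item If $\xi>c+1$, let $\theta$ be slightly smaller than $\xi-1$.
\end{itemize}
In each case, $s_D$ separates every close pair in $D$ whose $x$-coordinates are separated by $[\xi,\xi+1]$. Define $s_D$ for vertical dominoes symmetrically. If $s$ separates a close pair, then $s$ meets the interior of their cell, and one of the two projections of $s$ separates them. So the squares $s_D$ separate all close pairs.

The square $s$ meets the interiors of at most two horizontal dominoes for one value of $\sigma$, and of at most four for the other. The same holds for vertical dominoes. On average over $\sigma$, it is therefore replaced by at most six squares, as required.

We now approximate the restricted problem within a factor $2$, by the rounding method of~\cite{GIK}. For each domino that contains a point, list in sliding order $O(n)$ squares that represent all positions inside it. The listed squares that separate a close pair form a contiguous block in the list of its horizontal domino, and a contiguous block in the list of its vertical domino. Solve the linear program that minimizes the total weight $\sum x_s$, subject to $x\ge0$ and to weight at least $1$ on the two blocks of each close pair together. For each pair, select a block of weight at least $1/2$. Then $2x$ is a fractional hitting set of the selected blocks. Their incidence matrix has the consecutive-ones property, so we can find an integral hitting set of size at most $2\sum x_s$. For the better value of $\sigma$, this is at most $12\cdot\OPT$.
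\end{proof}

The term $n_c$ is removed by the shifting technique of Hochbaum and Maass~\cite{HM}.

\begin{theorem}\label{thm:12}
For every fixed $\eps>0$, \Cont{} for squares has a polynomial-time $(12+\eps)$-approximation algorithm.
\end{theorem}
\begin{proof}
Let $K=\lceil95/\eps\rceil$. For each $j\in\{0,\dots,K-1\}$, group the cells into $K\times K$ \emph{tiles} with corners in $(j,j)+K\mathbb Z^2$. Let $\OPT_T$ be the optimum for the points in the tile $T$. If $\OPT_T\le K^3$, find an optimal code for these points by exhaustive search. Otherwise, Lemma~\ref{lem:domino} gives a code of size at most $12\cdot\OPT_T+K^2\le(12+1/K)\OPT_T$. Take the union of these codes, and add every nonempty cell that lies along the boundary of its tile.

The result is a code for $P$. Indeed, let $a$ and $b$ be points in different tiles, and take a chosen square that covers $a$. If it also covers $b$, then the cell of $a$ lies along the boundary of its tile, and this cell separates $a$ from $b$.

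A square meets the interiors of at most four tiles, and of only one tile for all but at most two values of $j$. So the average of $\sum_T\OPT_T$ over $j$ is at most $(1+6/K)\OPT$. Each cell lies along the boundary of its tile for at most four values of $j$. So on average we add at most $4n_c/K\le16\cdot\OPT/K$ cells. The best value of $j$ gives a code of size at most
\[
\Bigl(\bigl(12+\tfrac1K\bigr)\bigl(1+\tfrac6K\bigr)+\tfrac{16}K\Bigr)\OPT\le\Bigl(12+\frac{95}K\Bigr)\OPT.\qedhere
\]
\end{proof}

\subsection{Approximation algorithm for the discrete version}

As in~\cite{DFNS,DS}, we solve a linear program and then hit rectangles of unit height or unit width in the plane of centres. Those papers pay separately for each direction and for each strip of the plane. We use a single random order for all of them. The analysis counts empty configurations, in the spirit of Clarkson and Shor~\cite{CS}.

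\begin{definition}
A \emph{sweep} of a finite set $\Omega$ consists of a linear order on $\Omega$ and a sequence of sorted lists. The first list is empty, and each later list arises from the previous one by inserting or deleting one element. Every element of $\Omega$ is inserted once and deleted once. A \emph{$k$-window} is a set of $k$ consecutive elements of one of the lists.
\end{definition}

\begin{lemma}\label{lem:sweep}
Let $k\ge1001$. Given two sweeps of a set $\Omega$ of size $N$, possibly with different orders, one can compute in time polynomial in $N$ and $k$ a set $T\subseteq\Omega$ that meets every $k$-window of both sweeps and has size at most $6.035\,N/(k-1)$.
\end{lemma}
\begin{proof}
Pad all the lists with $k$ permanent dummy elements at each end. Give every element $z$, real or dummy, an independent uniform label $\tau_z\in[0,1]$. Let $T$ consist of the element with the smallest label in each $k$-window of the original, unpadded lists. Then $T$ meets all these windows.

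\smallskip
\emph{Certificates.} A \emph{certificate} will be a triple $(q,W,A)$, where $q\in\Omega$, the set $W$ has $k$ elements and contains $q$, and $A$ is disjoint from $W$. It \emph{holds} if $\tau_z>\tau_q$ for all $z\in W\setminus\{q\}$ and $\tau_z<\tau_q$ for all $z\in A$. Given $\tau_q=p$, this has probability $p^{|A|}(1-p)^{k-1}$. We construct a family of certificates, independent of the labels, such that every $q\in T$ has a certificate that holds.

Let $q\in T$, and call $z$ \emph{early} if $\tau_z<\tau_q$. In a padded list that contains $q$, the \emph{run} of $q$ is the maximal block of consecutive elements that contains $q$ and no early element. In one of the two sweeps, this run has at least $k$ elements at some time. Consider the operation after which this first happens. Because of the padding, any block of at most $k$ elements that contains $q$ has a neighbour on each side.
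\begin{description}
\item[Case 1: $q$ is inserted.] Among the $k$ blocks of length $k$ that contain $q$, let $W$ be the leftmost one without early elements. If $W$ ends at $q$, let $A=\emptyset$. Otherwise the left neighbour of $W$ is early, and we let $A$ consist of that neighbour. For each $q$, there is one possible certificate with $|A|=0$, and there are $k-1$ with $|A|=1$.
\item[Case 2: some $z\ne q$ is inserted.] The run gains the element $z$ and now has exactly $k$ elements. Let $W$ be the run, and let $A$ consist of its two neighbours, which are early. For each $z$, there are at most $k$ choices of $W$ and at most $k-1$ choices of $q$.
\item[Case 3: some $z$ is deleted.] Then $z$ is early and was a neighbour of the old run, which had $i\le k-1$ elements. The other neighbour $w$ of the old run is also early. Let $W$ consist of the old run and the first $k-i$ elements beyond $z$, and let $A=\{z,w\}$. For each $z$, the certificate is determined by the side of $z$ on which the old run lies, by $i$ and by $q$. This gives at most $2\sum_{i=1}^{k-1}i=k(k-1)$ choices.
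\end{description}
Take all the certificates of these shapes. For each sweep, their numbers with $|A|=0,1,2$ are at most $N$, $(k-1)N$ and $2k(k-1)N$, respectively.

\smallskip
\emph{Expected size.} Put $p_0=4.5/(k-1)$. Let $Z$ be the number of elements $q\in\Omega$ with $\tau_q\le p_0$, plus the number of certificates $(q,W,A)$ that hold and have $\tau_q>p_0$. Then $|T|\le Z$. Substituting $t=(k-1)p$ and using $(1-p)^{k-1}\le e^{-t}$, we get
\begin{align*}
\mathbb E[Z]&\le Np_0+2N\int_{p_0}^1\bigl(1+(k-1)p+2k(k-1)p^2\bigr)(1-p)^{k-1}\,dp\\
&\le\frac N{k-1}\Bigl(4.5+\frac{2k}{k-1}\int_{4.5}^\infty(1+t+2t^2)e^{-t}\,dt\Bigr)\\
&=\frac N{k-1}\Bigl(4.5+\frac{k}{k-1}\cdot138\,e^{-4.5}\Bigr)\le\frac{6.035\,N}{k-1},
\end{align*}
since $138\,e^{-4.5}<1.5331$ and $k/(k-1)\le1.001$.

\smallskip
\emph{Derandomization.} The value of $Z$ depends only on the number $j$ of labels that are at most $p_0$, and on the permutation that sorts the labels. This permutation is uniform and independent of $j$. Given $j$ and a prefix of the permutation, the conditional expectation of $Z$ is a sum of polynomially many probabilities. Each of them is computed in polynomial time, by summing over the position of $q$ and counting the ways to place $A$ before it and $W\setminus\{q\}$ after it. So we can fix $j$, and then the permutation one position at a time, without ever increasing the conditional expectation.
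\end{proof}

\begin{theorem}\label{thm:24}
\Disc{} for squares has a polynomial-time algorithm that returns a code of size at most $24.2\cdot\OPT$.
\end{theorem}
\begin{proof}
Let $m=|S|$. Solve the linear program that minimizes $\sum_{s\in S}x_s$ subject to $x\ge0$, to weight at least $1$ on the squares that cover each point, and to weight at least $1$ on the squares that separate each pair. Its value $\lambda$ is at most $\OPT$.

Write $(s_x,s_y)$ for the centre of $s$. A \emph{vertical range} is a set of the form
\[
\{s\in S:\ s_x\in I,\ |s_y-h|\le1/2\},
\]
where $I$ is an interval and $h\in\mathbb R$. \emph{Horizontal ranges} are defined by exchanging the coordinates. The squares that cover a point form a vertical range. The squares that cover $a$ and satisfy $|s_x-b_x|>1/2$ also form a vertical range, because the set difference of two closed intervals of equal length is an interval. Likewise, those that cover $a$ and satisfy $|s_y-b_y|>1/2$ form a horizontal range. Exchanging the roles of $a$ and $b$, we see that the set of squares separating $a$ and $b$ is a union of four ranges. One of them has weight at least $1/4$. Hence every subset of $S$ that meets all ranges of weight at least $1/4$ is a code.

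Put $k=1000m+1$ and $K=4(k+m)$. Let $\Omega$ contain $\lfloor Kx_s\rfloor$ copies of each square $s$. Then $N=|\Omega|\le K\lambda$, and a range of weight at least $1/4$ contains at least $K/4-m=k$ copies.

Order the copies by $s_x$, breaking ties arbitrarily. As $h$ increases, maintain the list of the copies with $|s_y-h|\le1/2$. Perform the operations one at a time, with insertions before deletions at equal values of $h$. This is a sweep, and the copies in any vertical range form a contiguous block of one of its lists. Define a second sweep for horizontal ranges in the same way. Every range of weight at least $1/4$ then contains a $k$-window of one of the two sweeps. So Lemma~\ref{lem:sweep} yields a code of size at most
\[
6.035\cdot\frac{4(1001m+1)}{1000m}\,\lambda\le6.035\cdot4.008\,\lambda\le24.2\cdot\OPT.\qedhere
\]
\end{proof}

\section{\ID{} for unit interval graphs and unit square graphs}\label{sec:ID}

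A set $C$ of vertices is an identifying code of a graph if and only if the sets $N[u]$ with $u\in C$ form a discriminating code for the vertex set. As observed in~\cite{GP,DFNS,DS}, this turns \ID{} on our two graph classes into special cases of the problems above.

\begin{theorem}\label{thm:uig}
\ID{} on unit interval graphs with $n$ vertices is solvable deterministically in time $O(n^6)$.
\end{theorem}
\begin{proof}
In linear time, the vertices of a unit interval graph can be ordered so that whenever $u<v<w$ and $uw$ is an edge, $uv$ and $vw$ are edges too~\cite{LO}. Each $N[v]$ is then a block of consecutive vertices, and both ends of this block are nondecreasing in $v$. Place the vertices on a line in this order, and take the blocks as intervals. The resulting instance is proper, so Theorem~\ref{thm:main} applies.
\end{proof}

\begin{theorem}
\ID{} on unit square graphs, given with an intersection model, has a polynomial-time $24.2$-approximation algorithm.
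\end{theorem}
\begin{proof}
Two unit squares intersect if and only if the centre of one lies in the square of side $2$ concentric with the other. Take the centres as points and the enlarged squares as objects, scale by $1/2$, and apply Theorem~\ref{thm:24}.
\end{proof}

\section{Conclusion}\label{sec:end}

The three unit interval problems left open in~\cite{F,DFNS}, namely the discrete version, the continuous version and \ID{}, all belong to P. The exchange argument of Lemma~\ref{lem:complete} replaces one edge by another at no cost, so it does not extend to weighted intervals. We do not know whether the weighted problem is in P. For intervals of arbitrary lengths, we have not improved the factor $1.29$ of~\cite{DS}.

For unit squares, Theorem~\ref{thm:hard} answers the question of~\cite{DFNS} about a PTAS in the negative, but we have not determined the best approximation factors. Unless $\mathrm P=\mathrm{NP}$, the threshold lies between $2$ and $12$ for the continuous version, and between $2$ and $24.2$ for the discrete version.

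\end{document}
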